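\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Breakdown of Leray's construction]{Breakdown of Leray's construction for the three-dimensional Navier--Stokes--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether Leray's existence theorem extends to the three-dimensional incompressible Navier--Stokes--Maxwell system is a long-standing question. We show that Leray's construction does not. There is an initial datum, made of a fluid at rest and an electromagnetic field of arbitrarily small energy, for which no subsequence of the standard approximate solutions converges to a weak solution. No external force or current is applied. Moreover, every consistent approximation scheme of finite resolution has, for some datum, a limit point which is not a solution.

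The proof shows that thin beams of light in a viscous conducting fluid behave like a network of matrix-valued resistances, which can be switched on and off at prescribed times. We build an infinite network which carries energy to infinite frequency.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the incompressible Navier--Stokes--Maxwell system with Ohm's law on $\R^3$:
\begin{equation}\label{NSM}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\mu\Delta u=-\nabla p+j\times B,&&\dv u=0,\\
&\tfrac1c\partial_tE-\nabla\times B=-j,&&j=\sigma(cE+u\times B),\\
&\tfrac1c\partial_tB+\nabla\times E=0,&&\dv B=0.
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity of the fluid and $F=(E,B)$ is the electromagnetic field. The positive constants $c$, $\sigma$, $\mu$ are the speed of light, the conductivity and the viscosity. We write $U=(u,F)$, and refer to \cite{ASR} for the physical background.

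Smooth solutions satisfy
\[
\frac12\frac d{dt}\|U\|_{L^2}^2+\mu\|\nabla u\|_{L^2}^2+\frac1\sigma\|j\|_{L^2}^2=0,
\]
which leads to the energy class
\begin{equation}\label{class}
u\in L^\infty_tL^2\cap L^2_t\dot H^1,\qquad F\in L^\infty_tL^2,\qquad j\in L^2_tL^2.
\end{equation}
When $F=0$, Leray \cite{Le} obtained a global weak solution in this class for every datum in $L^2$, by mollifying the equation and extracting a weak limit. For \eqref{NSM}, the corresponding approximation, in the form used by Ars\'enio and Gallagher \cite[Section 1.3]{AG}, is
\begin{equation}\label{scheme}
\left\{\begin{aligned}
&\partial_tu_k+(S_ku_k)\cdot\nabla u_k-\mu\Delta u_k=-\nabla p_k+j_k\times S_kB_k,\\
&\tfrac1c\partial_tE_k-\nabla\times B_k=-j_k,\qquad \tfrac1c\partial_tB_k+\nabla\times E_k=0,\\
&j_k=\sigma(cE_k+u_k\times S_kB_k),\qquad\dv u_k=\dv B_k=0,
\end{aligned}\right.
\end{equation}
with $U_k(0)=S_kU_0$. The Fourier multiplier $S_k$ has symbol $\psi(2^{-k}\xi)$, where $0\le\psi\le1$ is smooth and radial, equals $1$ for $|\xi|\le\frac12$ and vanishes for $|\xi|\ge1$. The solutions $U_k$ are global, smooth, and bounded in the energy class. Every term passes to the weak limit, except possibly the Lorentz force.

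In two dimensions this difficulty can be overcome. Masmoudi \cite{Ma} treated large fields in $H^r$, $r>0$. Miao and Zheng \cite{MZ} have recently announced well-posedness for all data of finite energy, together with strong convergence of regular approximations.

In three dimensions, small regular solutions were constructed in \cite{IK,GIM}, and axisymmetric ones for large $c$ in \cite{AHH}. It is proved in \cite{AG} that \eqref{scheme} yields a weak solution for any $u_0\in L^2$, provided that $F_0$ is small in $\dot H^r$ in terms of the energy, for some $r\in[\frac12,\frac32)$. The case of general data is a central open problem of the subject \cite{AG,HIS}, and compensated compactness is known not to settle it \cite{AIM}. The work closest to ours is that of Yu \cite{Yu}, who produces a defect in the Lorentz force for Maxwell's equations with a \emph{prescribed} velocity. This leaves open whether the equation of the fluid rules out such a defect. We show that it does not.

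\subsection{The main result}

We write $C_TX$ for $C([0,T];X)$, and call a solution \emph{smooth} if it belongs to $C_TH^r$ for every $r$. We say that $U$ is \emph{defective} on $(0,T)$ if it satisfies \eqref{class} and all equations in \eqref{NSM} but the first, which is replaced by
\begin{equation}\label{defect}
\partial_tu+u\cdot\nabla u-\mu\Delta u=-\nabla p+j\times B+g,\qquad\int_0^T\!\!\int_{\R^3}g\ne0.
\end{equation}
Here $g(t)$ is a measure carried by a fixed compact set, whose total variation is square integrable in time. A compactly supported gradient has zero integral. Hence $g$ cannot be absorbed in the pressure, and a defective $U$ is not a weak solution of \eqref{NSM}.

\begin{thm}\label{main}
Let $c,\sigma,\mu,T,\varepsilon>0$, and let $U^\flat$ be a smooth solution of \eqref{NSM} on $[0,T]$, for instance $U^\flat=0$. There is a datum $U_0\in L^2(\R^3)$ with
\[
u_0=u^\flat(0),\qquad\dv B_0=0,\qquad\|F_0-F^\flat(0)\|_{L^2}\le\varepsilon,
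\]
such that every weak limit point of the solutions $U_k$ of \eqref{scheme} is defective on $(0,T)$. In particular, no subsequence of $(U_k)$ converges to a weak solution of \eqref{NSM}.
\end{thm}

\begin{rema}
Thus the construction of \cite{AG} fails if smallness in $\dot H^{1/2}$ is replaced by smallness in $L^2$. This happens even for a fluid at rest, and on an arbitrarily short time interval.
\end{rema}

\begin{rema}
We do not prove that \eqref{NSM} has no Leray solution with datum $U_0$, and the existence problem itself remains open. The theorem says that such a solution, if there is one, is not a limit of \eqref{scheme}. We claim no Sobolev regularity for $F_0$. The proof uses the form of Ohm's law in \eqref{NSM}, and does not cover its solenoidal variant.
\end{rema}

\subsection{Other approximations}

The phenomenon is not specific to \eqref{scheme}. Let $\mathcal H$ be the space of data in $L^2$ with $\dv u_0=\dv B_0=0$. By a \emph{scheme} we mean any sequence of maps $\Sigma_k:\mathcal H\to L^2(0,T;H^{-1})$. It is \emph{consistent} if $\Sigma_k(U(0))\to U$ for every smooth solution $U$ on $[0,T]$. It has \emph{finite resolution} if each $\Sigma_k$ is continuous for the $H^{-1}$ norm on bounded subsets of $\mathcal H$. This is so whenever $\Sigma_k$ depends continuously on a frequency truncation of the datum.

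\begin{thm}\label{general}
Given a consistent scheme of finite resolution, the datum in Theorem~\ref{main} can be chosen so that a subsequence of $\Sigma_k(U_0)$ converges to a defective limit.
\end{thm}

Both theorems are deduced from a statement about exact solutions. The datum $U_0$ is a lacunary series converging in $L^2$. Each partial sum generates a smooth solution of \eqref{NSM} on $[0,T]$, and all limit points of these solutions are defective.

\subsection{Strategy of proof}

Measuring time in units of $(\sigma c^2)^{-1}$, length in units of $(\sigma c)^{-1}$ and $U$ in units of $c$, we reduce to $c=\sigma=1$. The symbol of $S_k$ becomes $\psi(\xi/\Lambda_k)$, with $\Lambda_{k+1}=2\Lambda_k$. From now on $c$ and $C$ denote positive constants.

Consider a rapidly oscillating wave with direction $\omega$, magnetic polarization $b$ and energy density $\rho$. It meets the fluid with the relative velocity $V=u-\omega$, which we call the \emph{wind}. It exerts the force $-\rho(I-b\otimes b)V$, and its energy grows along rays at the rate $V\cdot\omega$. This amplification is also the mechanism of \cite{Yu}. A defect requires infinite amplification, and we must have the wind produced by other waves, of summable energies. Three observations make this possible.

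First, if a wave is concentrated on thin moving segments, its own drag $D$ changes the wind from $V$ to $V-R(t)D$. The matrix $R(t)$ acts as a resistance.

Second, nested families of segments which contract at different times produce resistances localized in time. This rests on the divergence of $\int dt/|t|$, and thus on the homogeneity of the Stokes kernel in three dimensions.

Third, the resistances are anisotropic, so that a passive network can increase the wind. An infinite ladder of such amplifiers feeds its deepest component, wherever the ladder is cut. That component is given the highest frequency, and it disappears in the weak limit.

The first observation combines slender-body theory \cite{Co} with the critical scaling of homogenization in perforated domains \cite{CM,Al}. The second is related to the construction of sets with prescribed projections \cite{Fa}.

Sections \ref{circuits} and \ref{ladder} study the networks, which are ordinary differential equations. Section \ref{beams} couples them to \eqref{NSM}. Sections \ref{homog} and \ref{optics} replace them, one element at a time, by actual electromagnetic waves. The theorems are proved in Section \ref{proofs}.

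\section{Circuits}\label{circuits}

A vector is \emph{horizontal} if it is orthogonal to $e_3$. For a unit vector $v$ and $x\ne0$, set
\[
\Pi_v=I-v\otimes v,\qquad G_v=I+v\otimes v,\qquad\mathcal O(x)=\frac{G_{x/|x|}}{8\pi\mu|x|}.
\]
Thus $\mathcal O$ is the fundamental solution of the stationary Stokes system. An \emph{elementary resistance} is a function $\mathcal O(d_0+td_1)$, where $d_1$ is horizontal and $d_0+td_1\neq0$ on $[0,T]$. A \emph{resistance} is a uniform limit on $[0,T]$ of finite sums of elementary ones. Since $\mathcal O$ is homogeneous, the resistances form a convex cone.

\begin{lem}
The constant matrix $G_v$ is a resistance for every unit vector $v$. If $v$ is horizontal and $\chi\ge0$ is continuous, then $\chi(t)G_v$ is a resistance.
\end{lem}

\begin{proof}
For the first claim, take $d_1=0$. For the second, extend $\chi$ to a nonnegative function in $C_c(\R)$. As $\eta\to0$,
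\[
\frac{4\pi\mu}{\log(1/\eta)}\int_\R\chi(\tau)\,\mathcal O\big((t-\tau)v+\eta e_3\big)\,d\tau\longrightarrow\chi(t)G_v
\]
uniformly on $[0,T]$. Indeed, for fixed $A$, the regions $|t-\tau|\le A\eta$ and $|t-\tau|\ge1/A$ contribute $O(1)$ to the integral. Between them, $8\pi\mu|t-\tau|$ times the integrand is close to $\chi(t)G_v$ when $A$ is large. It remains to approximate the integral by Riemann sums.
\end{proof}

A \emph{circuit} has finitely many leaves, each with a mass $\rho(t)\ge0$ whose initial value is prescribed. It receives a wind $V\in C_T\R^3$ and responds with a \emph{drag} $D=MV$, where the matrix $M$ is its \emph{conductance}. Circuits are generated by three rules.
\begin{itemize}
\item A \emph{leaf} with horizontal unit polarization $b$ has $M=\rho\Pi_b$. Its mass solves $\dot\rho=\rho V_3$.
\item Two circuits in \emph{parallel} both receive the wind $V$, and their conductances add up.
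\item If a resistance $R$ is placed in \emph{series} with a circuit of conductance $M'$, the latter receives the \emph{inner wind} $W=(I+RM')^{-1}V$, and $M=M'(I+RM')^{-1}$. Equivalently, $D=M'W$ and $W=V-RD$.
\end{itemize}
For nonnegative symmetric $R$ and $M'$, the matrix $I+RM'$ is invertible. Moreover $M$ is symmetric, $0\le M\le M'$, and $M\le R^{-1}$ if $R>0$. By induction, the total mass $\varrho$ of a circuit satisfies
\begin{equation}\label{passive}
0\le M\le\varrho I,\qquad\dot\varrho=D_3,\qquad|D|^2\le\varrho\,D\cdot V.
\end{equation}
In particular the response exists on $[0,T]$, and $\varrho(t)\le\varrho(0)\exp\int_0^t|V|$.

\section{Estimates on an amplifying ladder}\label{ladder}

Let $t_*=T/2$, $t_m=t_*(1+2^{-m})$ and $J_m=[t_m,t_{m-1}]$ for $m\ge1$. The \emph{plateau} of $J_m$ is what remains after removing two end intervals of length $t_*e^{-m^2}/4$. Fix continuous functions $0\le\chi_m\le1$, equal to $1$ on the plateau and to $0$ outside $J_m$.

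We number \emph{nodes} by $i=1,2,\dots$ and group them into consecutive \emph{stages}, stage $m$ having $40m+3$ nodes. Set $\kappa_0=1$, and $\kappa_i=e^{-m^2}\kappa_{i-1}$ if $i$ belongs to stage $m$. Let $\bar\kappa_m$ be the value of $\kappa_i$ at the last node of stage $m$.

The circuit starting at a node $i$ of stage $m$ consists of the resistance
\[
R_i=\chi_m(t)\,\kappa_i^{-1}G_i,
\]
in series with the parallel connection of a \emph{branch} and of the circuit starting at node $i+1$. Keeping only the stages $n,\dots,N$, we obtain a circuit $\mathcal L_n^N$, which is empty if $N<n$. It remains to specify $G_i$ and the branches.

At the last node of stage $m$, we take $G_i=G_{e_1}$. The branch is a single leaf, called a \emph{seed}, with polarization $e_1$ and initial mass $\bar\kappa_{m+2}$.

At the other nodes the branch is a \emph{pump}. This is a leaf with polarization $b_i$ and initial mass $\kappa_i^{1/4}$, in series with $\kappa_i^{-1}G_{v_i}$, where $v_i=b_i$ or $v_i\perp b_i$. Its conductance is
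\begin{equation}\label{pump}
\kappa_iA_i(\kappa_i/\rho_i),\qquad A_i(z)=(zI+G_{v_i})^{-1}\Pi_{b_i}.
\end{equation}
It is bounded by $\kappa_i$, and is a $1$-Lipschitz function of $\rho_i$.

Let $b'=(3,1,0)/\sqrt{10}$ and $a=(1,-1,0)/\sqrt2$. Let $a'$ be the image of $a$ under the reflection of the horizontal plane which exchanges $e_1$ and $b'$. Given a large constant $K_0$, the pumps of stage $m$ are, in order:
\begin{itemize}
\item one with $b_i=e_2$, $v_i=(e_1-e_3)/\sqrt2$ and $G_i=G_{e_2}$;
\item $20m$ pairs, whose first member has $b_i=v_i=b'$ and $G_i=K_0G_{a'}$, and whose second member has $b_i=v_i=e_1$ and $G_i=K_0G_a$;
\item one with $b_i=e_2$, $v_i=(e_1+e_3)/\sqrt2$ and $G_i=G_{e_2}$.
\end{itemize}
Let $\mathcal T_m(t)$ be the product of the matrices $(I+\chi_mG_iA_i(0))^{-1}$ over these pumps, the first pump acting first.

\begin{lem}\label{gain}
There are $K_0$, $c$ and $\delta\in(0,1)$ such that $e_3\cdot\mathcal T_mV\ge c\,6^m$ on the plateau of $J_m$, whenever $|V+e_3|\le\delta$.
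\end{lem}

\begin{proof}
The first and last factors equal $e_2\otimes e_2+\frac12\Pi_{e_2}+\frac16v_i\otimes v_i$. The first maps $-e_3$ to $\frac1{12}(1,0,-7)$, which is interior to the cone $\{|X|\le8X_1\}$. The last has norm $1$ and maps $e_1$ to $\frac1{12}(7,0,1)$.

For $G>0$, the matrix $(I+K_0G\Pi_b)^{-1}$ converges as $K_0\to\infty$ to the projection onto $\R b$ along $(G^{-1}b)^\perp$. Since $G_a^{-1}e_1=\frac14(3,1,0)$, the limits for the two members of a pair are $\frac{\sqrt{10}}3b'\otimes e_1$ and $\frac{\sqrt{10}}3e_1\otimes b'$. Their composition is $\frac{10}9e_1\otimes e_1$.

Fix $K_0$ so that the matrix of a pair is within $1/800$ of this limit. It then maps any $X$ in the cone to a vector $X'$ with $X_1'\ge1.1X_1$ and $|X'-X_1'e_1|\le X_1'/100$. Such a vector lies again in the cone, and its image under the last factor has third component at least $X_1'/20$. Since $1.1^{20}>6$, the lemma follows.
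\end{proof}

We denote by $s$ the mass at time $T$ of the last seed, that of stage $N$. The point of the next result is its uniformity in $N$.

\begin{prop}\label{prop:ladder}
For each $K\ge2$ there is $n(K)$ with the following property. Let $n\ge n(K)$ and $K'\ge K$, and consider winds such that
\[
|V|\le K\ \text{on }[0,t_{n-1}],\qquad|V|\le K'\ \text{on }[0,T],\qquad|V+e_3|\le\delta\ \text{on }[t_*,t_{n-1}].
\]
There are $s_0,L>0$, independent of $N\ge n$, such that the responses of $\mathcal L_n^N$ to two such winds $V,\bar V$ satisfy $s\ge2s_0$ and
\begin{equation}\label{volterra}
|M-\bar M|(t)\le L\int_0^t|V-\bar V|,\qquad|s-\bar s|\le L\int_0^T|V-\bar V|.
\end{equation}
\end{prop}

\begin{proof}
We first work on $[0,t_{n-1}]$, with constants depending only on $K$ and $T$. Throughout, $n\le m\le N$ and $n$ is large. A quantity is \emph{negligible} if it is $O(e^{-cm^2})$.

Before time $t_m$, the branches of stage $m$ receive the wind $V$. Before time $t_{m-1}$ the circuit $\mathcal L_m^N$ receives $V$, so its total mass is negligible by \eqref{passive}. Let $y_m$ be the total mass of the seeds in $\mathcal L_m^N$. After time $t_m$, all these seeds receive the same wind.

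\smallskip
\emph{Step 1: the equations on $J_m$.} Only the resistances $R_i$ of stage $m$ are nonzero. Let $\T_i$ be the matrix which maps the wind in front of $R_i$ to the wind behind it. At the last node of the stage,
\[
\T_i=\T^0(I+Z\T^0)^{-1},\qquad\T^0=e_1\otimes e_1+q\,\Pi_{e_1},\qquad q=\frac1{1+\chi_my_m/\bar\kappa_m},
\]
where $Z$ is $R_i$ times the sum of the conductances \eqref{pump} of the later stages. The matrix $Z$ is negligible. At the other nodes,
\[
\T_i=\Big(I+G_i\big[\chi_mA_i(\kappa_i/\rho_i)+e^{-m^2}G_{i+1}^{-1}(I-\T_{i+1})\big]\Big)^{-1}.
\]
Here $G_{i+1}^{-1}(I-\T_{i+1})$ is $\chi_m/\kappa_{i+1}$ times the conductance of the circuit starting at node $i+1$, so it lies between $0$ and $G_{i+1}^{-1}$. Hence all the $\T_i$ are bounded.

It follows that a pump of stage $m$ satisfies $|\dot\rho_i|\le C^m\kappa_i$ on all of $[0,t_{n-1}]$. Its mass therefore stays within a factor $2$ of $\kappa_i^{1/4}$. In this range, $\kappa_i/\rho_i$ and its derivative in $\rho_i$ are $O(\kappa_i^{1/2})$. Note also that $|\partial q/\partial\log y_m|\le1$. We obtain
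\begin{equation}\label{seed}
\frac d{dt}\log y_m=q\,e_3\cdot(\mathcal T_m+Y)V\qquad\text{on }J_m,
\end{equation}
and the following three quantities are negligible:
\begin{itemize}
\item the matrix $Y$;
\item the conductance of $\mathcal L_m^N$;
\item the linear map from $V$ to the rates $(\dot\rho_i)\in\ell^1$ of the pumps of $\mathcal L_m^N$.
\end{itemize}
So are their Lipschitz constants with respect to $\log y_m$ and to the masses of the pumps in $\ell^1$.

\smallskip
\emph{Step 2: growth of the seeds.} Let $x=y_m/\bar\kappa_m$. We have $x(t_m)\ge e^{-Cm^3}$. Suppose that $x(t_m)\le1$, which is true for $m=N$. On the two end intervals of $J_m$, the change in $\log x$ is negligible. On the plateau, $h=x+\log x$ satisfies
\begin{equation}\label{h}
\dot h=e_3\cdot(\mathcal T_m+Y)V.
\end{equation}
By Lemma \ref{gain}, $h$ increases by an amount between $c\,3^m$ and $C^m$. Thus $2^m\le x\le C^m$, both at the end of the plateau and at time $t_{m-1}$. This gives $y_{m-1}(t_{m-1})\le\bar\kappa_{m-1}$, so the argument applies to every $m$ by downward induction.

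The share $r_m$ of the seed of stage $m$ in $y_m$ is constant after time $t_m$. For $m<N$ it is at most $C\bar\kappa_{m+2}/\bar\kappa_{m+1}$, which is negligible. Therefore
\begin{equation}\label{last}
s=y_n(T)\prod_{n\le m<N}(1-r_m)\ge\tfrac12e^{-K'T}\bar\kappa_n=:2s_0.
\end{equation}

\smallskip
\emph{Step 3: stability.} Set
\[
\Delta(t)=\int_0^t\Big(|V-\bar V|+\sum_{\text{pumps}}|\rho_i-\bar\rho_i|\Big),\qquad\xi_m=|\log y_m-\log\bar y_m|,\qquad\xi_{N+1}=0.
\]
At time $t_m$ we have $\xi_m\le\max(\xi_{m+1},\Delta)$. By \eqref{seed} and Gr\"onwall's lemma, crossing an end interval multiplies $\xi_m$ by at most $2$ and adds at most $C^m\Delta$. By \eqref{h}, $|h-\bar h|$ varies by at most $C^m\Delta$ on the plateau. Moreover $|h-\bar h|\ge\xi_m$ always, $|h-\bar h|\le3\xi_m$ at the start of the plateau, and $|h-\bar h|\ge2^m\xi_m$ at its end. Hence, for some $C_1\ge1$,
\[
\xi_m\le C\xi_m(t_m)+C_1^m\Delta\quad\text{on }J_m,\qquad
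\xi_m(t_{m-1})\le C2^{-m}\xi_m(t_m)+C_1^m\Delta(t_{m-1}).
\]
Downward induction gives $\xi_m(t_{m-1})\le2C_1^m\Delta(t_{m-1})$, and then $\xi_m\le C^m\Delta$ on $J_m$.

By Step 1, $\xi_m$ enters the equations of the pumps and the conductance with a negligible factor. Thus $\sum|\rho_i-\bar\rho_i|+|M-\bar M|\le C\Delta$, and Gr\"onwall's lemma gives $\Delta(t)\le C\int_0^t|V-\bar V|$. Also $\sum_{m<N}|r_m-\bar r_m|\le C\Delta(t_{n-1})$, because $r_m$ and $\bar r_m$ are negligible and their logarithms differ by at most $C^m\Delta(t_m)$.

After time $t_{n-1}$ all branches are in parallel. Gr\"onwall's lemma in $\ell^1$ then propagates the bounds on the pumps and on $y_n$ up to time $T$, with constants depending on $K'$. In view of \eqref{last}, this proves \eqref{volterra}.
\end{proof}

We call \emph{trunk} the circuit starting at a given node and ending with stage $N$, in which the first resistance is replaced by an arbitrary resistance $R$. Its inner wind $W$ is the wind behind $R$. We regard a trunk as a sequence of circuits indexed by $N$. To allow for initial layers, winds will be compared in the norm
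\[
\|V\|_*=\sup_{0\le t\le T}t^{1/20}|V(t)|.
\]

\begin{cor}\label{trunk}
The following holds for a trunk, uniformly in $N$.
\begin{enumerate}
\item For winds in a bounded set, the conductances are equicontinuous in time.
\item Let $R$ and $\bar V$ vary in bounded sets, in such a way that the inner winds are equicontinuous and $\sup|\bar W(t_*)+e_3|<\delta$. For every $K$ there are $L,\eta>0$ such that \eqref{volterra} holds whenever $|V|\le K$ and $\|V-\bar V\|_*\le\eta$. In particular,
\begin{equation}\label{drag}
|D-\bar D|(t)\le\bar\varrho(t)\,|V-\bar V|(t)+KL\int_0^t|V-\bar V|.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{passive}, the total masses and the inner winds are bounded. For large $m$, the circuit $\mathcal L_{m+1}^N$ receives $W$ on $[0,t_m]$, so its mass and conductance are $O(e^{-cm^2})$ there. On $[t_m,T]$ its branches are in parallel, and its conductance is Lipschitz in time, uniformly in $N$. The rest of the trunk is a fixed circuit. This proves (1).

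For (2), choose $n$ so large that $\sup|\bar W+e_3|<\delta$ on $[t_*,t_{n-1}]$ and that Proposition \ref{prop:ladder} applies with the bound on the inner winds. The trunk is obtained from $\mathcal L_n^N$ and finitely many leaves by finitely many connections. Estimate \eqref{volterra} clearly passes through a parallel connection. It passes through a series connection by Gr\"onwall's lemma, since
\[
|W-\bar W|\le C\big(|V-\bar V|+|M'-\bar M'|\big).
\]
This is valid as long as $|W+e_3|\le\delta$ on $[t_*,t_{n-1}]$. For small $\eta$, that condition persists by a continuity argument. The finitely many $N<n$ give fixed circuits.
\end{proof}

The statements about $M$ and $D$ obviously hold for any fixed circuit as well.

\section{The system coupled to beams}\label{beams}

A \emph{beam} consists of a rotation $Q$, a density $\theta=\phi^2$ with $\phi\in C_c^\infty(\R^3)$, and a circuit. Its direction is $\omega=Qe_3$ and its \emph{weight} is $\int\theta$. Its \emph{rays} are the lines $t\mapsto y+t\omega$ with $y\in\operatorname{supp}\theta$. They fill a compact \emph{tube} in $[0,T]\times\R^3$. Each ray carries a copy of the circuit, whose wind and force on the fluid are
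\[
V(t,y)=Q^{T}u(t,y+t\omega)-e_3,\qquad g(t,y+t\omega)=-\theta(y)\,QD(t,y).
\]
A \emph{configuration} is a smooth initial datum together with finitely many beams with disjoint tubes. Its solution is that of \eqref{NSM}, with the forces of the beams added to $j\times B$.

Let $P$ be the Leray projector and $\mathcal Kh(t)=\int_0^te^{\mu(t-\tau)\Delta}Ph(\tau)\,d\tau$. Recall that $e^{\mu t\Delta}$ maps $H^r$ to $H^{r+a}$ with norm $O(t^{-a/2})$. Since $H^{7/4}$ is an algebra, the usual contraction argument gives a unique local solution in $H^{7/4}$.

This solution remains bounded in $H^{7/4}$, and so continues, as long as $\|u\|_{L^\infty}+\|F\|_{L^4}$ is bounded. Indeed, all forces are then bounded in $L^2$, and $\|u\cdot\nabla u\|_{L^2}\le C\|u\|_{H^{7/4}}$. This bounds $u$, and then $F$, in $H^{7/4}$. In the absence of beams, the standard tame estimates show that the solution is smooth.

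By \eqref{passive}, the energy identity becomes
\begin{equation}\label{energy}
\frac d{dt}\Big(\frac12\|U\|_{L^2}^2+\sum\int\theta\varrho\Big)+\mu\|\nabla u\|_{L^2}^2+\|j\|_{L^2}^2+\sum\int\theta\,D\cdot V=0,
\end{equation}
where the sums run over the beams.

In what follows, each beam carries either a trunk or a fixed circuit. The datum, the rotations and the densities do not depend on $N$, but the solution $U^N$ does. We call a configuration \emph{good} if the $U^N$ exist on $[0,T]$ and are bounded in $C_TH^{7/4}$, and if
\[
\sup|W(t_*)+e_3|<\delta,
\]
the supremum being taken over all $N$ and all rays carrying a trunk.

In a good configuration, $\partial_tu^N$ is bounded in $H^{-1/4}$, so the $u^N$ are equicontinuous in $(t,x)$. By Corollary \ref{trunk}, the inner winds and the drags are equicontinuous in $t$, and then in $(t,y)$. Hence the forces are relatively compact in $C_TL^2$. Bounded solutions depend continuously on the force, so the $U^N$ are relatively compact in $C_TH^{7/4}$.

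All estimates and limits in the next two sections are uniform in $N$, and we usually omit this index.

\section{Homogenization of beams}\label{homog}

To \emph{refine} a beam is to replace it by finitely many beams, each carrying a part of its circuit. Every new ray has a parent among the old rays. Its \emph{predicted wind} $\bar V$ is the wind which that part received on the parent. On the other beams, the predicted wind is the previous one.

We say that a refinement has \emph{error at most $\eta$} if the new configuration is good and the following holds.
\begin{itemize}
\item The solution changes by at most $\eta$ in $C_TL^2$.
\item The new tubes and rotations are within $\eta$ of the old ones.
\item On every ray, $\|V-\bar V\|_*\le\eta$, and $\varrho$ and $s$ are within $\eta$ of their predicted values.
\end{itemize}

\begin{prop}\label{refine}
In a good configuration, a beam can be refined with arbitrarily small error in each of the following ways.
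\begin{enumerate}
\item If it carries two circuits in parallel, into two families of beams, one for each circuit.
\item If it carries a resistance in series with a circuit, into a family of beams carrying that circuit alone.
\end{enumerate}
The total weight of each family is the weight of the original beam.
\end{prop}

The proof rests on a stability lemma. Consider a sequence of refinements, indexed by $l$, of a beam with force $g$ and total mass at most $\varrho_{\max}$ on each ray. We allow the first resistance of the new circuits to be modified within a bounded set. The predicted wind is then adjusted so as to give the same inner wind. We assume that the total weights are bounded, and that the new tubes and rotations are within $o(1)$ of the old ones.

Let $\nu_l(t,x)$ be the total density of the new beams, and let $\bar g_l$ be the force which they would exert in their predicted winds. The expected change of velocity is
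\[
w_l=\mathcal K(\bar g_l-g).
\]

\begin{lem}\label{stability}
There is $c_0=c_0(\mu,T)>0$ such that the error of the refinements tends to zero, provided that:
\begin{enumerate}
\item[(a)] $\bar g_l\to g$ in $C_TH^{-3}$;
\item[(b)] for some $r>0$ and some $\gamma$ with $\gamma\varrho_{\max}\le c_0$, and for all large $l$,
\[
\sup_{t,x}\int_{|x-x'|<r}\frac{\nu_l(t,x')}{|x-x'|}\,dx'\le\gamma;
\]
\item[(c)] $\|Q^T(u+w_l)(t,y+t\omega)-e_3-\bar V\|_*\to0$, uniformly over the new rays.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: linear bounds.} The kernel $H(\tau,x)$ of $e^{\mu\tau\Delta}P$ is bounded by $C(|x|+\sqrt\tau)^{-3}$; see \cite{LR}. Hence, for $|\omega|=1$ and $\tau\le T$,
\begin{equation}\label{kernel}
|H(\tau,X+\tau\omega)|\le C(|X|+\sqrt\tau)^{-3}.
\end{equation}
The right-hand side decreases in $\tau$ and has integral $C/|X|$. Suppose that $|h|\le a(t)\nu_l$. Integrating along each ray, and distinguishing whether or not it is within $r$ of $x$ at time $t$, we get
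\begin{equation}\label{lin1}
\|\mathcal Kh(t)\|_{L^\infty}\le C_0\gamma\,\mathsf Ma(t)+C\int_0^ta,\qquad\mathsf Ma(t)=\sup_{0<\tau\le t}\frac1\tau\int_{t-\tau}^ta,
\end{equation}
with $C_0=C_0(\mu,T)$. We set $c_0=1/(4C_0)$.

By (b), $\nu_l$ has bounded mass and bounded Newtonian potential. It is therefore bounded in $H^{-1}$, and it gives mass $O(r')$ to every ball of radius $r'$. In particular,
\begin{equation}\label{lin2}
\|\mathcal Kh(t)\|_{H^{3/4}}\le C\int_0^t(t-\tau)^{-7/8}a(\tau)\,d\tau.
\end{equation}

Since $|\bar g_l|\le C\nu_l$, the function $w_l$ is bounded. By (a) and interpolation, $\bar g_l\to g$ in $C_TH^{-9/8}$. Thus $w_l\to0$ in $C_TH^{3/4}$, and so in $C_TL^6$. Moreover $w_l\to0$ uniformly on the tubes of the other beams. Indeed, times $\tau\le\tau_0$ in the kernel contribute $O(\tau_0)$ there by \eqref{kernel}, and the other times contribute $o(1)$ by (a).

Let $\beta_l(t)$ be the supremum of $|Q^T(u+w_l)-e_3-\bar V|$ over the rays of all beams. We have shown that $\beta_l$ is bounded and that $\|\beta_l\|_*\to0$.

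\smallskip
\emph{Step 2: the remainder.} Write the new solution as $u_l=u+w_l+z$ and $F_l=F+F'$. Set
\[
\Theta=\|z\|_{L^\infty}+\|z\|_{H^{3/4}}+\|F'\|_{H^{3/4}}+\beta_l,\qquad K=1+2\sup_l\|\beta_l\|_{L^\infty}.
\]
Then $|V-\bar V|\le\Theta$ on every ray. We work on the maximal interval where $\Theta\le K$ and $t^{1/20}\Theta\le\eta$, with $\eta$ so small that \eqref{drag} applies. There $u_l$ is bounded in $L^\infty$ and $F_l$ in $L^4$.

We have $z=\mathcal K(h_1+h_2+\dv h_3)$. The term $h_1$ is the difference between the actual and predicted forces of the new beams. The term $h_2$ is the change in the Lorentz force and in the forces of the other beams, and $h_3=u\otimes u-u_l\otimes u_l$. By \eqref{drag} and the embedding $H^{3/4}\subset L^4$,
\begin{gather*}
|h_1|\le\Big(\varrho_{\max}\Theta+C\int_0^t\Theta\Big)\nu_l,\\
\|h_2\|_{L^2}+\|h_3\|_{L^2\cap L^6}\le C\Theta+C\int_0^t\Theta+o(1).
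\end{gather*}
The field $F'$ solves Maxwell's equations with zero datum and current
\[
E'+u_l\times B'+(w_l+z)\times B.
\]
Multiplication by $u$ and by $B$ is bounded on $H^{3/4}$. By Lemma \ref{mult}, so is multiplication by $w_l+z$, uniformly in $l$. Hence $\|F'(t)\|_{H^{3/4}}\le C\int_0^t\Theta+o(1)$. Together with \eqref{lin1}, \eqref{lin2} and the heat estimates, this yields
\begin{equation}\label{boot}
\Theta(t)\le\frac14\mathsf M\Theta(t)+C\int_0^t(t-\tau)^{-7/8}\Theta(\tau)\,d\tau+\beta_l(t)+o(1).
\end{equation}

Let $e(t)=\sup_{\tau\le t}\tau^{1/20}\Theta(\tau)$. Then $\mathsf M\Theta(t)\le\frac{20}{19}t^{-1/20}e(t)$. By H\"older's inequality, \eqref{boot} gives $e(t)^{20}\le C\int_0^te^{20}+o(1)$, so $e\to0$. Returning to \eqref{boot}, we find $\sup\Theta\le\frac43\sup\beta_l+o(1)<K$.

For large $l$ the maximal interval is therefore $[0,T]$, and the new solutions are bounded in $C_TH^{7/4}$ uniformly in $N$. The assertions on $\varrho$, $s$ and $W(t_*)$ follow from \eqref{passive} and Corollary \ref{trunk}.
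\end{proof}

\begin{proof}[Proof of Proposition \ref{refine}]
By rotation, we may assume that $Q=I$. Tile $\R^3$ by cubes $q$ of side $1/l$ and center $c_q$, and keep those for which $\theta_q=\int_q\theta$ is positive. Note that $\theta_q\le Cl^{-3}$. Choose $y_q\in q\cap\operatorname{supp}\theta$. The new rays starting in $q$ have parent $y_q$, and the new densities are multiples of rescaled copies of a fixed radial bump. Each family will have weight $\theta_q$ in $q$, so that (a) follows from the equicontinuity of the drags.

\smallskip
\emph{Parallel connection.} In each cube, place two disjoint beams of radius $1/(10l)$, weight $\theta_q$ and direction $e_3$, one for each circuit. The densities are bounded, so (b) holds for small $r$. Also $\bar g_l\to g$ in $C_TH^{-1/8}$, so $w_l\to0$ uniformly, which gives (c).

\smallskip
\emph{Series connection: reduction.} We first replace the resistance $R$ by a nearby finite sum $R'$ of elementary ones. For this, apply Lemma \ref{stability} with the same rays and density, and with the predicted wind $V+(R'-R)D$. Here $w_l=0$.

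Next, $\mathcal O(d)$ is the sum of $p$ copies of $\mathcal O(pd)$. We may thus assume that $\max_t|d(t)|^{-1}$ is as small as we wish, for each term $\mathcal O(d(t))$ of $R'$. We remove these terms one at a time, from each of the finitely many beams obtained so far. The errors are chosen so small that the total masses stay below $\varrho_{\max}+1$. It remains to remove one term $\mathcal O(d(t))$, where $d(t)=d_0+td_1$.

\smallskip
\emph{Series connection: the segments.} For $1\le i\le l$, set
\[
f_i=\big(\log(1+\min(i,l+1-i))\big)^{-1/2}.
\]
These weights are chosen so that, uniformly in $i$,
\begin{equation}\label{equil}
\sum_{i'\ne i}\frac{f_{i'}}{|i-i'|}=2\sqrt{\log l}+O(1).
\end{equation}
To check this, assume that $i\le(l+1)/2$. For $|i'-i|\le i/2$ we have $f_{i'}=f_i+O(f_i^3)$, and these indices contribute $2/f_i+O(1)$. By comparison with $\int dx/(x\sqrt{\log x})$, the indices $3i/2<i'\le l/2$ contribute $2\sqrt{\log l}-2/f_i+O(1)$. The others contribute $O(1)$.

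Put
\[
Z=\sum_if_i,\qquad a_q=\frac{2\sqrt{\log l}}Z\,\theta_q,\qquad r_q=(\log l)^{-1/4}a_q.
\]
In the cube $q$ we place a chain of $l$ beams. The $i$-th has weight $\theta_qf_i/Z$, radius $r_q$ and initial center $c_q+ia_qd_0$. Its rotation is the smallest one taking $e_3$ to the direction of $e_3+ia_qd_1$.

Since $la_q=O(l^{-3}\log l)$, the chain stays within $o(1/l)$ of $c_q+te_3$. Since $d_1$ is horizontal, the positions at time $t$ of two rays in the beams $i\ne i'$ differ by
\begin{equation}\label{sep}
(i-i')\,a_q\,\big(d(t)+o(1)\big).
\end{equation}
In particular the tubes are disjoint.

By \eqref{equil} and \eqref{sep}, the Newtonian potential of one chain is everywhere at most $C/|d(t)|+o(1)$, with an absolute constant $C$. Here the nearest beam contributes $O(\theta_q/(Zr_q))=o(1)$. The chains other than the nearest one contribute $O(r^2)+o(1)$ to the integral in (b). Hence (b) holds.

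Finally, let $x$ belong to the $i$-th beam of the chain $q$, at a time $t$ bounded away from $0$. In $w_l(t,x)$, times $\tau\ge\tau_0$ in the kernel contribute $o(1)$, by (a). For $\tau\le\tau_0$, the force $g$ and the other chains contribute $O(\sqrt{\tau_0})$, by \eqref{kernel}. The $i$-th beam itself contributes $o(1)$.

For the rest of the chain we use $\int_0^\infty H(\tau,X)\,d\tau=\mathcal O(X)$. Parabolic scaling, dominated convergence and the equicontinuity of $D$ give, as $X\to0$,
\[
\int_0^{\tau_0}H(\tau,X+\tau\omega)D(t-\tau,y_q)\,d\tau=\mathcal O(X)D(t,y_q)+o(|X|^{-1}).
\]
Summing with \eqref{equil} and \eqref{sep}, and then letting $\tau_0\to0$, we obtain
\[
w_l(t,x)=-\mathcal O(d(t))\,D(t,y_q)+o(1).
\]
The predicted wind is precisely $V(t,y_q)-\mathcal O(d(t))D(t,y_q)$. Since $w_l$ is bounded near $t=0$, this proves (c), and Lemma \ref{stability} concludes the proof.
\end{proof}

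\section{Geometric optics}\label{optics}

A beam which carries a single leaf can be replaced by a wave. Following \cite{JMR,CDS}, we work in the Wiener algebra $\mathcal W=\{f\in L^2:\hat f\in L^1\}$, and we set $X=H^{7/4}\times\mathcal W$. Note that $H^{7/4}\subset\mathcal W$.

Consider a good configuration, some of whose beams carry single leaves. For $\lambda\ge1$, define
\[
\Phi^\lambda=\sum\alpha\cos\big(\lambda(\omega\cdot x-t)\big)\,(Qb\times\omega,\,Qb),\qquad\alpha(t,y+t\omega)=\sqrt{2\rho(t,y)}\,\phi(y),
\]
where the sum runs over these beams. Let $\Phi_0^\lambda$ be $\Phi^\lambda(0)$ with $P$ applied to its magnetic part. It is smooth and independent of $N$. We form a new configuration by adding $\Phi_0^\lambda$ to the initial field and setting the masses of these leaves to zero. The emptied beams are kept, so that later tubes remain disjoint from theirs.

\begin{prop}\label{wkb}
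For large $\lambda$ the new configuration is good. As $\lambda\to\infty$, its solution satisfies
\[
U_\lambda-U-(0,\Phi^\lambda)\to0\quad\text{in }C_TX.
\]
\end{prop}

\begin{proof}
We check that $U+(0,\Phi^\lambda)$ solves the integral form of the new system up to $o(1)$ in $C_TX$. The tubes are disjoint, so it suffices to consider one beam, and we may take $Q=I$. We have
\begin{equation}\label{transport}
(\partial_t+\partial_3)\alpha=\tfrac12V_3\,\alpha,\qquad V=u-e_3.
\end{equation}
Thus, as $N$ varies, $\alpha$ stays in a compact subset of $C_TH^{7/4}$.

The symbol of the free Maxwell group $e^{t\mathcal A}$ is $\sum_{\varsigma=0,\pm1}e^{-i\varsigma t|\xi|}\pi_\varsigma(\xi)$, with orthogonal projections $\pi_\varsigma$ homogeneous of degree $0$. The range of $\pi_1(e_3)$ is $\{(B\times e_3,B):B\perp e_3\}$. By dominated convergence,
\[
e^{t\mathcal A}(fe^{i\lambda x_3})=\sum_\varsigma e^{i\lambda(x_3-\varsigma t)}\pi_\varsigma(e_3)f(x-\varsigma te_3)+o(1)\quad\text{in }\mathcal W,
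\]
uniformly for $t\le T$ and for $f$ in a compact subset of $\mathcal W$. In the same way, $\Phi_0^\lambda-\Phi^\lambda(0)\to0$ in $\mathcal W$.

The current of the wave is $\alpha\cos(\lambda(x_3-t))\,V\times b$. In Duhamel's formula, its components with $\varsigma\ne1$ oscillate in time, and they disappear by the Riemann--Lebesgue lemma. For the remaining component,
\[
\pi_1(e_3)(-V\times b,\,0)=\tfrac12V_3\,(b\times e_3,\,b),
\]
which agrees with \eqref{transport}. This deals with Maxwell's equations.

The Lorentz force of the wave is $-\alpha^2\cos^2(\lambda(x_3-t))\,\Pi_bV$. Its mean $-\theta\rho\,\Pi_bV$ is the force of the beam. The rest of it, and the cross terms with $F$, are of the form $fe^{\pm i\lambda x_3}$ or $fe^{\pm2i\lambda x_3}$, with $f$ in a compact subset of $L^2$. These terms tend to zero in $C_TH^{-1/8}$, so their images under $\mathcal K$ tend to zero in $C_TH^{7/4}$.

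The approximate solution is bounded in $C_TX$ independently of $\lambda$, and $e^{t\mathcal A}$ preserves the norm of $\mathcal W$. The nonlinear terms are Lipschitz from bounded subsets of $X$ to $L^2\times\mathcal W$, and the remaining beams obey \eqref{drag}. Gr\"onwall's lemma with the kernel $(t-\tau)^{-7/8}$ and a continuity argument give the convergence. The continuation criterion of Section \ref{beams} and Corollary \ref{trunk} show that the new configuration is good.
\end{proof}

The same argument compares $U_\lambda$ with the solutions of \eqref{scheme}.

\begin{lem}\label{compare}
As $\lambda\to\infty$,
\begin{equation}\label{invisible}
\|\Phi^\lambda\|_{C_TH^{-1}}+\|\Phi_0^\lambda\|_{H^{-1}}+\sup_{\Lambda_k\le\lambda}\|S_k\Phi_0^\lambda\|_{\mathcal W}\to0.
\end{equation}
Suppose that, for some value of $N$, the new configuration carries no mass. Let $\eta>0$. For large $\lambda$ there is $\eta'>0$ with the following property. If $\Lambda_k\ge2\lambda$, any smooth solution of \eqref{scheme} whose datum is within $\eta'$ of $S_kU_\lambda^N(0)$ in $X$ stays within $\eta$ of $U_\lambda^N$ in $C_TX$.
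\end{lem}

\begin{proof}
For fixed $\xi$, the number $\psi((\xi\pm\lambda\omega)/\Lambda_k)$ tends to $0$ uniformly for $\Lambda_k\le\lambda$, and to $1$ uniformly for $\Lambda_k\ge2\lambda$. Dominated convergence gives \eqref{invisible}. With Proposition \ref{wkb}, it also gives
\[
\sup_{\Lambda_k\ge2\lambda}\|(I-S_k)U_\lambda^N\|_{C_TX}\to0.
\]
Hence $U_\lambda^N$, which solves \eqref{NSM} and is bounded in $C_TX$, solves \eqref{scheme} up to $o(1)$. The $S_k$ have norm at most $1$, so the last step of the preceding proof applies uniformly in $k$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{proofs}

We may assume that $\varepsilon\le1$.

\subsection{The first configuration}

Let $n_0=n(2)$, and let $s_0$ be given by Proposition \ref{prop:ladder} for $n=n_0$ and $K=K'=2$. The configuration $\mathfrak C_{n_0}$ has datum $U^\flat(0)$ and a single beam, with $Q=I$, carrying $\mathcal L_{n_0}^N$. Since $u^\flat$ vanishes at infinity, we can place its tube where $|u^\flat|\le\delta/4$. Its density is a fixed bump, multiplied so as to have a small weight $\mathfrak m$.

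As long as $|V|\le2$, the force is $O(\mathfrak m)$ in $L^2$ by \eqref{passive}, uniformly in $N$. For small $\mathfrak m$ the solutions therefore stay close to $U^\flat$ in $C_TH^{7/4}$, and $|V+e_3|\le\delta/2$. Hence $\mathfrak C_{n_0}$ is good, and $s\ge2s_0$ on every ray.

Let $\epsilon_m\le Ce^{-m^2/4}$ be the initial mass of stage $m$. We also take $\mathfrak m$ so small that
\[
\sum_m2(\mathfrak m\epsilon_m)^{1/2}\le\varepsilon,
\]
and we set $\mathcal E=1+\frac12(1+\|U^\flat(0)\|_{L^2})^2$.

\subsection{The induction}

Suppose that $\mathfrak C_n$ is good for $N\ge n$, with solutions $U_n^N$. Suppose also that its nonempty beams carry $\mathcal L_n^N$ and have total weight $\mathfrak m$.

Apply Proposition \ref{refine} finitely many times, so as to undo all the connections of stage $n$. Each leaf of that stage is then carried alone by a family of beams of total weight $\mathfrak m$, and so is $\mathcal L_{n+1}^N$. Next apply Proposition \ref{wkb} to all these leaves at once, with a frequency $\lambda_n$ chosen among the $\Lambda_k$. This defines $\mathfrak C_{n+1}$, and solutions $U_{n+1}^N$ for all $N\ge n$.

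Denote by $\Phi_n^N$ the wave, and by $\Psi_n$ the field added to the datum. Since the tubes are disjoint, $\|\Psi_n\|_{L^2}^2\le4\mathfrak m\epsilon_n$. For $N=n$ no mass is left, so that
\[
U^{(n)}:=U_{n+1}^n
\]
is a smooth solution of \eqref{NSM} on $[0,T]$.

We choose the errors so small, and $\lambda_n>\lambda_{n-1}$ so large, that the following holds.
\begin{enumerate}
\item For all $N\ge n$,
\[
\|U_{n+1}^N-U_n^N-(0,\Phi_n^N)\|_{C_TL^2}+\|\Phi_n^N\|_{C_TH^{-1}}\le2^{-n}.
\]
\item Throughout the construction, the tubes stay in a fixed compact set, $s\ge s_0$ on every nonempty trunk, and $|Q-I|\le\mathfrak ms_0/(2\mathcal E\sqrt T)$ for every beam.
\item Lemma \ref{compare} applies to $U^{(n)}$ with $\eta=2^{-n}$ and some $\eta'=\eta_n'$.
\item $\|S_k\Psi_n\|_{\mathcal W}\le2^{-n}\eta_m'$ whenever $\Lambda_k\le\lambda_n$ and $n_0\le m<n$.
\end{enumerate}
The datum of Theorem \ref{main} is
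\[
U_0=U^\flat(0)+\sum_{n\ge n_0}(0,\Psi_n).
\]
It satisfies $u_0=u^\flat(0)$, $\dv B_0=0$ and $\|F_0-F^\flat(0)\|_{L^2}\le\varepsilon$.

\subsection{Passage to the limit}

We claim that every subsequence of $(U^{(N)})$ has a further subsequence which converges in $C_TH^{-1}$ to a defective limit.

Let $g_n^N$ be the total force of the beams of $\mathfrak C_n$. The initial energy in \eqref{energy} is at most $\mathcal E$. Thus the $U_n^N$ are bounded in the class \eqref{class}. By \eqref{passive} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gbound}
\|g_n^N\|_{L^2(0,T;L^1)}\le\mathcal E.
\end{equation}
On each nonempty ray, $\int_0^TD_3\,dt=\varrho(T)-\varrho(0)\ge s_0-\sum_{m\ge n}\epsilon_m$. With (2) and \eqref{gbound}, this gives
\begin{equation}\label{impulse}
\int_0^T\!\!\int_{\R^3}g_n^N\cdot e_3\le-\frac{\mathfrak ms_0}2+\mathfrak m\sum_{m\ge n}\epsilon_m.
\end{equation}

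By the compactness noted in Section \ref{beams} and a diagonal argument, we may assume that, for every $n$,
\[
U_n^N\to\hat U_n,\qquad\Phi_n^N\to\hat\Phi_n,\qquad g_n^N\to\hat g_n\qquad\text{in }C_TL^2,
\]
the first convergence holding also in $C_TH^{7/4}$. Then $\hat U_n$ solves \eqref{NSM} with the additional force $\hat g_n$.

By (1), $\hat U_n$ differs from $\sum_{m<n}(0,\hat\Phi_m)$ by a sequence which converges in $C_TL^2$. These partial sums are therefore bounded in $L^2((0,T)\times\R^3)$. Their terms have disjoint supports, so they converge in that space. Hence $\hat U_n$ converges \emph{strongly} in $L^2((0,T)\times\R^3)$ to some $U$ in the class \eqref{class}.

The currents of the $\hat U_n$ converge weakly in $L^2$ to $j=E+u\times B$, and all the nonlinear terms pass to the limit. By \eqref{gbound}, a subsequence of $\hat g_n$ converges weakly to a measure $g$. So $U$ satisfies \eqref{defect}, with $\iint g\cdot e_3\le-\mathfrak ms_0/2$ by \eqref{impulse}. Thus $U$ is defective.

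Finally, (1) gives $\|U^{(N)}-U_n^N\|_{C_TH^{-1}}\le2^{1-n}$ for $N\ge n$, and likewise $\|U-\hat U_n\|_{C_TH^{-1}}\le2^{1-n}$. Hence $U^{(N)}\to U$ in $C_TH^{-1}$, which proves the claim.

\subsection{Conclusion}

Every large $k$ satisfies $\lambda_n<\Lambda_k\le\lambda_{n+1}$ for exactly one $n=n_k$, and $n_k\to\infty$. Since $\lambda_n$ is one of the numbers $\Lambda_{k'}$, we have $\Lambda_k\ge2\lambda_n$. By (4), $S_kU_0$ is within $\eta_n'$ of $S_kU^{(n)}(0)$ in $X$. By (3), the solution of \eqref{scheme} satisfies
\[
\|U_k-U^{(n_k)}\|_{C_TX}\le2^{-n_k}.
\]
Every weak limit point of $(U_k)$ is thus a limit point of $(U^{(N)})$, and is defective. This proves Theorem \ref{main}.

For Theorem \ref{general}, we add one requirement to the induction. Once $U^{(n)}$ is constructed, consistency provides $k_n>k_{n-1}$ such that $\Sigma_{k_n}(U^{(n)}(0))$ is within $2^{-n}$ of $U^{(n)}$. By \eqref{invisible}, choosing the later frequencies large makes $\|U_0-U^{(n)}(0)\|_{H^{-1}}$ as small as we wish. This imposes finitely many conditions on each frequency. Since the scheme has finite resolution, we can thus ensure that $\Sigma_{k_n}(U_0)$ is within $2^{1-n}$ of $U^{(n)}$. The claim above concludes the proof. \qed

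\appendix

\section{A multiplier estimate}

\begin{lem}\label{mult}
Let $w=\mathcal K(h+\dv h')$. Suppose that $|w|\le K$, that $|h'|\le K$, and that $\int_{\mathcal B}|h(t)|\le Kr$ for every $t$ and every ball $\mathcal B$ of radius $r\le1$. Then
\[
\|w(t)f\|_{H^{3/4}}\le CK\|f\|_{H^{3/4}}.
\]
\end{lem}

\begin{proof}
Let $(\Delta_k)_{k\ge0}$ be an inhomogeneous Littlewood--Paley decomposition. For $k\ge1$, the kernel of $\Delta_ke^{\mu\tau\Delta}P$ is bounded by $Ce^{-c4^k\tau}2^{3k}(1+2^k|x|)^{-4}$. Hence, for any cube $q$ of side $2^{-k'}$ with $0\le k'\le k$,
\begin{gather*}
\|\Delta_k\mathcal Kh\|_{L^\infty}\le CK,\qquad\|\Delta_k\mathcal Kh\|_{L^1(q)}\le CK2^{-2k-k'},\\
\|\Delta_k\mathcal K\dv h'\|_{L^\infty}\le CK2^{-k}.
\end{gather*}
It follows that $\|\Delta_kw\|_{L^2(q)}^2\le CK^22^{-2k-k'}$. Summing over a tiling by such cubes, and using
\[
\sum_q\|\Delta_{k'}f\|_{L^\infty(q)}^2\le C2^{3k'}\|\Delta_{k'}f\|_{L^2}^2,
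\]
we find
\[
\|\Delta_kw\,\Delta_{k'}f\|_{L^2}\le CK2^{k'-k}\|\Delta_{k'}f\|_{L^2}.
\]
For $k\ge k'+4$ this product has frequencies of size $2^k$. Since $\frac34<1$, the sum of these products has the required bound in $H^{3/4}$. For fixed $k'$, the sum over $k<k'+4$ has frequencies $O(2^{k'})$ and $L^2$ norm at most $CK\|\Delta_{k'}f\|_{L^2}$. Since $\frac34>0$, these terms are also summable in $H^{3/4}$, with the same bound.
\end{proof}

\end{document}
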